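# Wormholes with the Complete Casimir Stress Tensor in Modified Symmetric Teleparallel Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casimir wormholes are usually built by prescribing the Casimir energy density and letting the field equations fix one or both pressures. The resulting pressures are not those of the Casimir vacuum. In this paper we impose the complete parallel-plate tensor, $p_r=3\rho$ and $p_t=-\rho$, and solve both the metric and the connection equations of $f(Q)$ gravity. We consider three sources: (i) the Casimir tensor alone, (ii) the Casimir tensor with a Maxwell field, and (iii) the Maxwell field alone. For linear $f$, sources (i) and (iii) support no wormhole with two asymptotically flat ends. For every smooth $f=Q-\frac12\lambda Q^2+O(Q^3)$ with $\lambda>0$, we prove that all three sources support smooth, geodesically complete, asymptotically flat wormholes of every sufficiently large throat radius, with $f_Q$ close to $1$ everywhere. In case (iii) the masses are positive and all the classical energy conditions hold. We compute the leading redshift of the throat in cases (i) and (iii), and show that these two families do not exist for $\lambda<0$.

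## I. Introduction

In general relativity (GR), a static traversable wormhole needs matter that violates the null energy condition (NEC) [1]. The Casimir vacuum [2] was proposed early as such a source [3]. Between parallel conducting plates its stress tensor obeys two equations of state [4]: the pressure is $3\rho$ normal to the plates and $-\rho$ along them.

Garattini [5] obtained a wormhole by identifying the plate separation with the radial coordinate. His solution has $p_r=3\rho$, but not $p_t=-\rho$. The same holds for the wormholes in Cataldo's recent general solution with $\rho\propto r^{-4}$ [6], where the complete Casimir structure appears only near a naked singularity. Electric charge was added in Refs. [7, 8]. Garattini and Tzikas [9] kept the complete tensor and added a scalar field. Their solutions are confined to bounded regions, and most need a further auxiliary stress tensor.

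In $f(Q)$ gravity [10], Casimir wormholes were studied by Hassan, Ghosh, Sahoo and Bamba [11]. They took $f=\alpha Q+\beta$ and a constant redshift function, and matched the energy density for plates, cylinders and spheres. Neither pressure was matched, and this linear model has the field equations of GR with a cosmological constant. Minimal-length corrections and further prescribed redshift functions were treated in Ref. [12].

A related question is whether gravity itself can replace the exotic matter. Böhmer, Harko and Lobo [13] showed that the NEC can hold at a throat in $f(T)$ gravity. Ayuso et al. [14] recently realized the Ellis–Bronnikov metric in $f(Q)$ gravity with a consistent connection and with the NEC satisfied everywhere. There the matter is read off from the metric, and either $Q$ is constant or $f_{QQ}$ diverges at a finite $Q$. For constant $Q$, Eq. (3) below shows that the NEC at a flaring throat forces $f_Q\le0$.

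Here we fix both the theory and the source in advance and prove that global wormhole solutions exist. To our knowledge, these are the first smooth, two-ended, asymptotically flat wormholes whose only source is the complete Casimir tensor. They also include the first such wormholes in $f(Q)$ gravity whose only source is a Maxwell field.

Section II sets up the theory and reduces its field equations. Section III states the results and proves them for the three sources. Section IV treats the equilibrium equation, and Sec. V concludes.

## II. Wormholes in modified gravity

### A. The $f(Q)$ gravity

We set $8\pi G=\hbar=c=1$. The connection is flat and torsion-free, matter does not couple to it, and

$$
\mathcal S=\int\Big[\tfrac12 f(Q)+\mathcal L_m\Big]\sqrt{-g}\,d^4x. \tag{1}
$$

With $Q_{\alpha\mu\nu}=\nabla_\alpha g_{\mu\nu}$, $Q_\alpha=Q_\alpha{}^\mu{}_\mu$ and $\tilde Q_\alpha=Q^\mu{}_{\alpha\mu}$, define

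$$
P^\alpha{}_{\mu\nu}=\tfrac14\Big[-Q^\alpha{}_{\mu\nu}+2Q_{(\mu}{}^\alpha{}_{\nu)}+(Q^\alpha-\tilde Q^\alpha)g_{\mu\nu}-\delta^\alpha_{(\mu}Q_{\nu)}\Big],\qquad Q=Q_{\alpha\mu\nu}P^{\alpha\mu\nu}. \tag{2}
$$

Put $F=f_Q$ and $V=QF-f$. The metric and connection equations are [15]

$$
FG_{\mu\nu}+\tfrac12Vg_{\mu\nu}+2P^\alpha{}_{\mu\nu}\,\partial_\alpha F=T_{\mu\nu}, \tag{3}
$$

$$
\nabla_\mu\nabla_\nu\big(\sqrt{-g}\,F\,P^{\mu\nu}{}_\alpha\big)=0, \tag{4}
$$

where $G_{\mu\nu}$ is the Levi-Civita Einstein tensor. Except when discussing the linear model, we assume that $f$ is smooth near $0$, with

$$
f(0)=0,\qquad f_Q(0)=1,\qquad \lambda:=-f_{QQ}(0). \tag{5}
$$

References [11, 14] define $Q$ with the opposite sign. In that convention our model $Q-\frac12\lambda Q^2$ reads $Q+\frac12\lambda Q^2$.

### B. Wormholes in $f(Q)$ gravity

We use the proper distance $l\in\mathbb R$, which covers both sides of the throat:

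$$
ds^2=-N(l)^2dt^2+dl^2+r(l)^2d\Omega^2. \tag{6}
$$

A prime denotes $d/dl$, and we write

$$
\nu=N'/N,\qquad u=r',\qquad v=r'+2r\nu. \tag{7}
$$

The Morris–Thorne redshift and shape functions are $\phi=\ln N$ and $b=r(1-u^2)$. The flare-out condition is $r''>0$ at the throat.

By a *wormhole* we mean a smooth solution with $N,r>0$ such that

$$
r\to\infty,\qquad u\to\pm1,\qquad r\nu\to0,\qquad N\to N_\pm\in(0,\infty)\qquad (l\to\pm\infty). \tag{8}
$$

Thus $b/r\to0$ at both ends and there is no horizon. Such a metric is geodesically complete: $N$ is bounded above and below, so energy conservation bounds $dt$ and $dl$ per unit affine parameter.

To choose the connection, introduce Cartesian coordinates with $|x|=\exp\int_0^l dl/r$. Then

$$
ds^2=-N^2dt^2+B^2\delta_{ij}dx^idx^j,\qquad B=r/|x|.
$$

We take the connection that vanishes in these coordinates and call it the *isotropic connection*. It is static, spherically symmetric and smooth across the throat. It belongs to the family classified in Ref. [15] and is the branch with vanishing connection charge in Ref. [17]; see also Ref. [16].

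Let $n_i=x^i/|x|$ and $\omega=B'/B=(u-1)/r$. In the orthonormal frame, the nonzero components of the nonmetricity are $Q_{k00}=-2\nu n_k$ and $Q_{kij}=2\omega n_k\delta_{ij}$. Equation (2) gives

$$
\begin{gathered}
P^k{}_{00}=-\omega n_k,\qquad P^k{}_{0i}=0,\qquad P^k{}_{ij}=\tfrac14(\nu+\omega)(2n_k\delta_{ij}-\delta_{ki}n_j-\delta_{kj}n_i),\\
Q=2\omega(\omega+2\nu)=\frac{2(1-u)(1-v)}{r^2}.
\end{gathered} \tag{9}
$$

The connection equation (4) now holds identically. Only spatial derivatives occur in it, so its time component vanishes by (9). For the other components, (9) gives

$$
\sqrt{-g}\,FP^{ki}{}_j=2\delta_{ij}\partial_kH-\delta_{ki}\partial_jH-\delta_{kj}\partial_iH
$$

for some radial function $H$. Applying $\partial_k\partial_i$ gives $(2-1-1)\,\partial_j\Delta H=0$.

The off-diagonal components of (3) vanish. For an anisotropic source the diagonal ones are

$$
\begin{aligned}
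\rho&=F\,\frac{1-u^2-2ru'}{r^2}+\frac{2(1-u)}{r}F'-\frac V2,\\
p_r&=F\,\frac{uv-1}{r^2}+\frac V2,\\
p_t&=F\Big(\nu'+\nu^2+\frac{\nu u+u'}{r}\Big)+\Big(\nu-\frac{1-u}{r}\Big)F'+\frac V2 .
\end{aligned} \tag{10}
$$

The derivatives of $F$ are absorbed by the variables

$$
X=1-F(1-u),\qquad Y=1-F(1-v). \tag{11}
$$

Put $W=QF-\frac12f-\frac12QF^2$. Taking the combinations $\rho+p_r$, $\rho+p_r+4p_t$ and $p_r$, we find that (10) is equivalent to

$$
X'=F\nu u-\tfrac12r(\rho+p_r), \tag{12a}
$$

$$
Y'=-F\nu v+\tfrac12r(\rho+p_r+4p_t)-rV, \tag{12b}
$$

$$
XY=1+r^2(p_r-W). \tag{12c}
$$

Equation (12c) is a constraint. Section IV shows that, for a conserved source, it holds everywhere once it holds at one point.

## III. The Casimir effect

For plates normal to the radial direction, with local separation $a(l)$, the Casimir tensor [4] is $(\rho,p_r,p_t)=(-C,-3C,C)$ with $C=\pi^2/(720a^4)$. We also allow a source-free radial Maxwell field of energy density $E\ge0$. The total source is

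$$
\rho=E-C,\qquad p_r=-E-3C,\qquad p_t=E+C. \tag{13}
$$

Conservation of the Casimir part reads $3C'+4\nu C+8uC/r=0$. Together with Maxwell's equations this gives

$$
C=\frac{c_0}{3N^{4/3}r^{8/3}},\qquad E=\frac{e_0}{r^4}, \tag{14}
$$

with constants $c_0,e_0\ge0$. The separation is therefore fixed to be $a\propto N^{1/3}r^{2/3}$. The usual choice $a=r$ would force $N\propto r$, as noted in Ref. [9], and so cannot be asymptotically flat.

Define $\sigma=X/N$ and $\tau=NY$. Since $Fu=X+F-1$ and $Fv=Y+F-1$, Eqs. (12a) and (12b) become

$$
\sigma'=\frac{2rC+(F-1)\nu}{N},\qquad \tau'=N\big[\,2rE-(F-1)\nu-rV\,\big]. \tag{15}
$$

At the ends of a wormhole $F\to1$, so $\sigma\to\pm1/N_\pm$ and $\tau\to\pm N_\pm$. **Both $\sigma$ and $\tau$ must therefore change sign.** In GR only the Casimir term drives $\sigma$, and only the Maxwell term drives $\tau$. We show that the nonlinear part of $f$ can replace either one.

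**Theorem 1.** *Let $f$ satisfy (5) and let $\kappa\in[0,1]$. If $\kappa=0$ or $\kappa=1$, assume $\lambda>0$. For every sufficiently large $r_0$, Eqs. (3) and (4) have a wormhole solution with source (13) such that*

$$
r=r_0,\quad N=1,\quad r'=N'=0,\quad 3C=\frac\kappa2 f\Big(\frac2{r_0^2}\Big),\quad E=\frac{1-\kappa}2f\Big(\frac2{r_0^2}\Big)\qquad\text{at } l=0. \tag{16}
$$

*The point $l=0$ is the only critical point of $r$, and $r''(0)>0$. Moreover, $f_Q=1+O(r_0^{-2})$ uniformly in $l$. As $r_0\to\infty$,*

$$
N_\pm\sim\frac{\sqrt3\,\pi}{2}\,\frac{\lambda}{r_0^2}\quad(\kappa=1),\qquad\qquad N_\pm\sim\frac{r_0^2}{\pi\lambda}\quad(\kappa=0). \tag{17}
$$

**Theorem 2.** *Let the source be (13), with $E=0$ or with $C=0$.*

*(i) If $f=\alpha Q+\beta$ with $\alpha\ne0$, there is no wormhole, whatever the connection.*

*(ii) Let $f$ satisfy (5) with $\lambda<0$, and fix any $M>0$. For all sufficiently large $r_0$, there is no wormhole with the isotropic connection, minimum radius $r_0$, and $|u|,|v|\le M$.*

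*Proof of Theorem 2(i).* The connection drops out of (3), so we may use (12a) and (12b). They read

$$
\alpha(u/N)'=2rC/N,\qquad \alpha(Nv)'=Nr(2E+\beta).
$$

If $C=0$, then $u/N$ is constant, contradicting (8). If $E=0$, the boundedness of $Nv$ forces $\beta=0$. Then $Nv$ is constant, which again contradicts (8). ∎

In particular, no redshift function makes the linear model of Ref. [11] compatible with the complete Casimir tensor.

The remaining proofs compare the solution with a GR solution on a bounded interval, and then control it out to infinity. We first prepare the estimates common to all three cases.

**Rescaling.** Measure lengths in units of $r_0$ and put $\varepsilon=r_0^{-2}$. This replaces $f(Q)$ by $f(\varepsilon Q)/\varepsilon$, so that $F=f_Q(\varepsilon Q)$. Equations (7), (9) and (11) give

$$
QF^2=\frac{2(1-X)(1-Y)}{r^2},\qquad r'=1-\frac{1-X}{F},\qquad \frac{N'}N=\frac{Y-X}{2rF}. \tag{18}
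$$

Consider the region

$$
\mathcal D_M=\{r>\tfrac12,\ N>0,\ |X|<M,\ |Y|<M\}.
$$

The map $x\mapsto xf_Q(x)^2$ has derivative $1$ at $0$. For small $\varepsilon$, the first equation in (18) thus has a unique solution $Q$ on $\mathcal D_M$ with $\varepsilon Q$ small, and $Q=O(r^{-2})$.

Equations (14), (15) and (18) then form a regular first-order system for $(r,N,X,Y)$. It depends smoothly on $\varepsilon$, including at $\varepsilon=0$, where it is the GR system. Taylor's theorem gives

$$
F-1=-\lambda\varepsilon Q+O(\varepsilon^2Q^2),\qquad V=-\tfrac12\lambda\varepsilon Q^2+O(\varepsilon^2|Q|^3),\qquad W=O(\varepsilon Q^2). \tag{19}
$$

Hence there is a constant $k=k(f,M)$ such that, on $\mathcal D_M$,

$$
|F-1|+|u-X|+|v-Y|+r^2|W|\le\frac{k\varepsilon}{r^2},\qquad |(F-1)\nu|+r|V|\le\frac{k\varepsilon}{r^3}. \tag{20}
$$

With $e=r^2E$ and $c=3r^2C$, Eqs. (12) take the form

$$
rX'=\tfrac12u(Y-X)+\tfrac23c,\qquad rY'=\tfrac12v(X-Y)+2e-r^2V,\qquad XY=1-e-c-r^2W. \tag{21}
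$$

We state two lemmas for increasing $l$. They also hold toward $l=-\infty$ after reversing the signs of $l,u,v,\nu,X,Y,\sigma,\tau$. Indeed, this reversal preserves (20), (21) and the last equation of (18). In (15) it changes only the sign of $(F-1)\nu$, which the lemmas estimate in absolute value.

**Lemma 1.** *Fix $M$ and $\delta>0$. There is a constant $K$ such that the following holds for all small $\varepsilon$ and every solution that stays in $\mathcal D_M$ on an interval $[L,L')$, with $L'\le\infty$.*

*(a) If $c_0\ge\delta$ and $\sigma(L)\ge\delta$, then $\sigma$ increases. If also $E=0$, then*

$$
|\tau(l)-\tau(L)|\le K\varepsilon\,\sigma(L)^{-7/3}. \tag{22}
$$

*(b) If $e_0\ge\delta$, then $\tau$ increases. If also $\tau(L)>0$ and $C=0$, then*

$$
|\sigma(l)-\sigma(L)|\le K\varepsilon/\tau(L). \tag{23}
$$

*Proof.* (a) While $\sigma\ge\delta$, we have $N=X/\sigma\le M/\delta$. Therefore, for small $\varepsilon$,

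$$
rC=\frac{c_0}{3}\Big(\frac rN\Big)^{4/3}r^{-3}\ge\frac\delta3\Big(\frac{\delta}{2M}\Big)^{4/3}r^{-3}\ge k\varepsilon r^{-3}.
$$

By (15) and (20), $\sigma'\ge rC/N=\frac13c_0N^{-7/3}r^{-5/3}>0$. So the inequality $\sigma\ge\delta$ persists. Using $N\le M/\sigma$ and $r>\frac12$, we obtain

$$
\frac N{r^3}\le\frac3{c_0}N^{10/3}r^{-4/3}\sigma'\le\frac{3\cdot2^{4/3}M^{10/3}}{\delta}\,\sigma^{-10/3}\sigma'.
$$

If $E=0$, then $|\tau'|\le k\varepsilon N/r^3$, and integration gives (22).

(b) For $k\varepsilon\le\delta$, Eqs. (15) and (20) give $\tau'\ge\delta N/r^3>0$. If $\tau(L)>0$, then $N=\tau/Y\ge\tau/M$, and so

$$
\frac1{Nr^3}\le\frac{\tau'}{\delta N^2}\le\frac{M^2}{\delta}\,\frac{\tau'}{\tau^2}.
$$

If $C=0$, then $|\sigma'|\le k\varepsilon/(Nr^3)$, and integration gives (23). ∎

**Lemma 2.** *Let $\varepsilon$ be small, and let a solution satisfying (12c) lie in $\mathcal D_3$ at $l=L$. Let $[L,L')$ be the maximal interval on which it exists and stays in $\mathcal D_3$. Suppose that on this interval $\sigma\ge\sigma_*>0$ and $\tau\ge\tau_*>0$, with $\sigma_*\tau_*\ge24k\varepsilon$. Then $L'=\infty$, $r'>0$ on $[L,\infty)$, and (8) holds at this end. If $c_0=0$, the shape function has a finite limit.*

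*Proof.* Since $0<X,Y<3$, we have $\tau_*/3<N<3/\sigma_*$. It follows that $X,Y\ge\sigma_*\tau_*/3$. By (20),

$$
u\ge X-4k\varepsilon\ge X/2\ge\sigma_*\tau_*/6 .
$$

The constraint in (21) shows that each of the nonnegative quantities $XY$, $e$, $c$ is at most $1+O(\varepsilon)$. The other two equations in (21) then give

$$
rX'\le\tfrac76-\tfrac12X^2+O(\varepsilon),\qquad rY'\le\tfrac52-\tfrac12Y^2+O(\varepsilon).
$$

Thus each of $X$ and $Y$ decreases whenever it exceeds $5/2$. On any bounded interval the solution therefore stays in a compact subset of $\mathcal D_3$. Hence $L'=\infty$ and $r\to\infty$.

Next, (21) gives the exact identity

$$
\frac{d}{dr}\big[r(1-X^2)\big]=e+c+r^2W-\frac{4cX}{3u}. \tag{24}
$$

Here $X/u\le2$ and $e+r^2W=O(r^{-2})$. Since $N$ is bounded below, $c=O(r^{-2/3})$. Put $\gamma=2/3$ if $c_0>0$, and $\gamma=1$ if $c_0=0$. Integration gives $X=1+O(r^{-\gamma})$, and the constraint gives the same estimate for $Y$. By (18) and (20),

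$$
u=1+O(r^{-\gamma}),\qquad r\nu=O(r^{-\gamma}),\qquad N=N_+\big[1+O(r^{-\gamma})\big], \tag{25}
$$

with $0<N_+<\infty$. If $c_0=0$, the right side of (24) is integrable. Since $u-X=O(r^{-2})$, the function $b=r(1-u^2)$ then converges. ∎

In the rescaled variables, the data (16) are

$$
r=N=1,\qquad X=Y=1-f_Q(2\varepsilon)=2\lambda\varepsilon+O(\varepsilon^2),\qquad (c_0,e_0)=(\kappa,1-\kappa)\,\frac{f(2\varepsilon)}{2\varepsilon}. \tag{26}
$$

They give $Q=2$ and $u=v=0$, and they satisfy the radial equation in (10), which is the constraint. The solutions constructed below stay in $\mathcal D_3$, so the bound on $f_Q$ in Theorem 1 follows from (20).

### A. Case-I: the Casimir tensor alone

Let $\kappa=1$. At $\varepsilon=0$ the solution with data (26) is

$$
Y=0,\qquad X=u,\qquad N=r^{-1/2},\qquad r''=\frac{2}{3r^2},\qquad u^2=\frac43\Big(1-\frac1r\Big). \tag{27}
$$

It exists for all $l$ and lies in $\mathcal D_3$. It has a throat, but it is not asymptotically flat. Along it $\tau=0$, while $\sigma=u\sqrt r\to\pm\infty$.

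On (27) we have $Q=2(1-u)/r^2$ and $\nu=-u/(2r)$. Fix an interval $[-L,L]$. Smooth dependence on $\varepsilon$, together with (15) and (19), gives uniformly on this interval

$$
\tau'=\lambda\varepsilon\,g(l)+O(\varepsilon^2),\qquad g=N\big(Q\nu+\tfrac12rQ^2\big)=r^{-7/2}(2-5u+3u^2), \tag{28}
$$

where $g$ is evaluated on (27). The substitution $x=1/r$ reduces the required integrals to beta functions:

$$
\int_0^\infty\frac{dl}{r^{7/2}}=\frac{3\sqrt3\,\pi}{16},\qquad \int_0^\infty\frac{u\,dl}{r^{7/2}}=\frac25,\qquad \int_0^\infty\frac{u^2\,dl}{r^{7/2}}=\frac{\sqrt3\,\pi}{24}.
$$

In (27), $r$ is even and $u$ is odd. Since $\tau(0)=2\lambda\varepsilon+O(\varepsilon^2)$, we obtain

$$
\tau(l)=\lambda\varepsilon J(l)+O(\varepsilon^2),\qquad J(l)=2+\int_0^lg\,dl,\qquad J(\pm\infty)=\pm\frac{\sqrt3\,\pi}{2}. \tag{29}
$$

For $\lambda>0$, the nonlinear term thus produces the sign change of $\tau$ that is impossible in GR.

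*Proof of Theorem 1 for $\kappa=1$.* Take $M=3$ and $\delta=\frac12$ in Lemma 1. Choose $L$ so large that, on (27),

$$
\pm J(\pm L)>2,\qquad \sigma(L)>\tfrac12,\qquad K\sigma(L)^{-7/3}<\lambda,\qquad \lambda\,\sigma(L)>24k .
$$

For small $\varepsilon$ the actual solution satisfies the same inequalities for $\sigma(L)$, and $\tau(L)>2\lambda\varepsilon$. Lemma 1(a) gives $\sigma\ge\sigma(L)$ and $\tau\ge\lambda\varepsilon$ for as long as the solution stays in $\mathcal D_3$. Lemma 2 therefore applies with $\sigma_*=\sigma(L)$ and $\tau_*=\lambda\varepsilon$. The same argument works from $-L$, so the solution is a wormhole.

On $[-L,L]$ we have $r''>0$ by closeness to (27). Outside this interval $r'\ne0$ by Lemma 2. Hence the throat is unique and flares out.

Finally, $N_\pm=\pm\tau(\pm\infty)$. Divide (22) and (29) by $\varepsilon$, let $\varepsilon\to0$, and then let $L\to\infty$. This gives the first formula in (17). ∎

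*Proof of Theorem 2(ii) for $E=0$.* Suppose there is a sequence of such wormholes with $r_0\to\infty$. Rescale each one, put a minimum of $r$ at $l=0$, and set $N(0)=1$. By (9), $Q$ is uniformly bounded. For small $\varepsilon$ it is therefore the root selected in (18), and the whole solution lies in $\mathcal D_{M+1}$.

Since $u(0)=0$, we have $X(0)=O(\varepsilon)$, and the constraint gives $c_0=1+O(\varepsilon)$. Pass to a subsequence along which $Y(0)$ converges. The limiting solution has $\sigma(0)=0$ and $\sigma'(0)=2/3$. So $\pm\sigma(\pm L_0)$ is eventually bounded below by a positive constant, for some fixed small $L_0$.

Equation (15) on $[-L_0,L_0]$ and Lemma 1(a) outside it give $\tau(l)-\tau(0)=O(\varepsilon)$ uniformly on $\mathbb R$. As $\tau$ changes sign, $Y(0)=\tau(0)=O(\varepsilon)$. The limiting solution is therefore (27). Equations (22) and (28) now yield

$$
N_++N_-=\tau(+\infty)-\tau(-\infty)=\varepsilon\big[\sqrt3\,\pi\lambda+o(1)\big]. \tag{30}
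$$

This is impossible for $\lambda<0$. ∎

The Case-I wormholes have $p_r/\rho=3$ and $p_t/\rho=-1$ at every point. The radial NEC is violated, since $\rho+p_r=-4C$, and the tangential NEC is saturated. Restoring the Planck length $\ell_P$ in (16) gives $r_0\simeq\sqrt{30/\pi^3}\;a(0)^2/\ell_P$. The large-throat condition thus asks only that the plates be sufficiently far apart on the scales set by $\ell_P$ and $f$.

**Finite mass.** The decay $C\propto r^{-8/3}$ is forced by conservation. By (24), it gives $b\sim-c_0N_\pm^{-4/3}r^{1/3}$. Thus $b/r\to0$, but the ADM mass diverges. This tail can be removed arbitrarily far from the throat, without changing the interior.

Take any solution of Theorem 1 with $\kappa>0$. Let $\chi=\chi_0(r/R)$, where $\chi_0$ is smooth, equal to $1$ on $(0,1]$ and equal to $0$ on $[2,\infty)$. Replace the Casimir tensor by the conserved tensor

$$
(\rho,p_r,p_t)=\Big(-\chi,\ -3\chi,\ \chi-\tfrac32r\frac{d\chi}{dr}\Big)\,C. \tag{31}
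$$

In the variable $\ln r$, the layer $R\le r\le2R$ has fixed length. Across it, the system is an $O(R^{-2/3})$ perturbation of one with the constant solution $X=Y=1$, $N=N_+$. By (25), the values of $(\sigma,\tau)$ at $r=2R$ therefore tend to $(1/N_+,N_+)$ as $R\to\infty$.

Beyond the layer $C=0$. While $\sigma\ge1/(2N_+)$ and $\tau\ge N_+/2$, the bounds on $N$ and $u$ in the proof of Lemma 2 hold. Then $\sigma'$ and $\tau'$ are $O(r^{-3})$, so $\sigma$ and $\tau$ change by only $O(R^{-2})$, and the two inequalities persist. Lemma 2 applies with $c_0=0$, and likewise at the other end. For every large $R$ we thus obtain a smooth wormhole with finite masses whose source is exactly (13) throughout $r\le R$.

### B. Case-II: the Casimir tensor with a Maxwell field

*Proof of Theorem 1 for $0<\kappa<1$.* At $\varepsilon=0$ the data (26) give

$$
\sigma(0)=\tau(0)=0,\qquad \sigma'(0)=r''(0)=\tfrac23\kappa,\qquad \tau'(0)=2(1-\kappa).
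$$

Choose $L>0$ so small that this solution lies in $\mathcal D_3$ and has $\sigma',\tau',r''>0$ on $[-L,L]$. There is then a $\delta>0$ such that, for all small $\varepsilon$, the numbers $c_0$, $e_0$, $\pm\sigma(\pm L)$ and $\pm\tau(\pm L)$ are at least $\delta$. The inequality $r''>0$ also persists on $[-L,L]$.

By Lemma 1, both $|\sigma|$ and $|\tau|$ increase outward from $\pm L$. Lemma 2 applies on each side with $\sigma_*=\tau_*=\delta$. ∎

The sign of $\lambda$ plays no role here, so this case includes GR. The energy density at the throat is positive exactly when $\kappa<3/4$. The tangential NEC holds strictly, since $\rho+p_t=2E$, while the radial NEC fails.

### C. Case-III: the Maxwell field alone

Let $\kappa=0$. At $\varepsilon=0$ the solution with data (26) is the Bertotti–Robinson space $AdS_2\times S^2$:

$$
r=1,\qquad N=\cosh l,\qquad X=0,\qquad Y=2\tanh l. \tag{32}
$$

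Now $\sigma=0$ and $\tau=2\sinh l$. The idea of opening such a throat with a small negative null energy is due to Maldacena, Milekhin and Popov [18], who used the Casimir energy of charged fermions. Here the gravitational term $(F-1)\nu$ plays that role.

On (32) we have $\nu=\tanh l$ and $Q=2-4\tanh l$. On any fixed interval, (15) and (19) give

$$
\sigma'=\lambda\varepsilon\,\tilde g(l)+O(\varepsilon^2),\qquad \tilde g=\frac{4\tanh^2l-2\tanh l}{\cosh l}. \tag{33}
$$

The integral of $\tilde g$ is $\pi-2$ over $(0,\infty)$ and $\pi+2$ over $(-\infty,0)$. Hence

$$
\sigma(l)=\lambda\varepsilon\tilde J(l)+O(\varepsilon^2),\qquad \tilde J(l)=2+\int_0^l\tilde g\,dl,\qquad \tilde J(\pm\infty)=\pm\pi. \tag{34}
$$

*Proof of Theorem 1 for $\kappa=0$.* Take $M=3$ and $\delta=\frac12$. Choose $L$ such that

$$
\pm\tilde J(\pm L)>2,\qquad 2\lambda\sinh L>\max(K,24k).
$$

For small $\varepsilon$, Lemma 1(b) gives $\tau\ge\tau(L)$ and $\sigma\ge\lambda\varepsilon$ beyond $L$, for as long as the solution stays in $\mathcal D_3$. Lemma 2 applies with these two lower bounds, and likewise beyond $-L$. Since $1/N_\pm=\pm\sigma(\pm\infty)$, Eqs. (23) and (34) give the second formula in (17), with the limits taken as in Case-I.

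It remains to check the throat. For $C=0$, Eq. (12a) is equivalent to $(Fu/N)'=F'/N$. On $[-L,L]$,

$$
F'=\varepsilon f_{QQ}(\varepsilon Q)\,Q'=\frac{4\lambda\varepsilon}{\cosh^2l}+O(\varepsilon^2)>0 .
$$

Thus $u$ has the sign of $l$ on this interval, and $r''(0)=4\lambda\varepsilon+O(\varepsilon^2)>0$. Outside it, $u\ne0$ by Lemma 2. ∎

*Proof of Theorem 2(ii) for $C=0$.* Take a sequence of rescaled wormholes as in Case-I. The constraint at a minimum of $r$ gives $e_0=1+O(\varepsilon)$. By Lemma 1(b), $\tau$ increases, so it has a unique zero. There $Y=0$, and the constraint gives $r=1+O(\varepsilon)$. Move the origin to this zero and set $N(0)=1$.

Along a subsequence $X(0)$ converges, and the limiting solution has $\tau'(0)=2$. Equation (15) near the origin and Lemma 1(b) elsewhere give $\sigma(l)-\sigma(0)=O(\varepsilon)$ uniformly. As $\sigma$ changes sign, $X(0)=O(\varepsilon)$, so the limit is (32). Equations (23) and (33) then give

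$$
\frac1{N_+}+\frac1{N_-}=\varepsilon\big[2\pi\lambda+o(1)\big], \tag{35}
$$

which is impossible for $\lambda<0$. ∎

The Case-III wormholes have $\rho=-p_r=p_t=E>0$. The null, weak, strong and dominant energy conditions therefore hold everywhere.

Their masses follow by integrating (24) outward from the throat and using (20):

$$
b(\infty)=1-X(0)^2+e_0+O(\varepsilon)=2+O(\varepsilon).
$$

In the original units, the ADM masses $m_\pm$ satisfy $Gm_\pm=r_0[1+O(r_0^{-2})]$. Both are positive and close to the extremal Reissner–Nordström mass for the same charge.

## IV. Equilibrium conditions

The generalized Tolman–Oppenheimer–Volkoff (TOV) equation is $F_H+F_G+F_A=0$. The hydrostatic, gravitational and anisotropic forces are

$$
F_H=-p_r',\qquad F_G=-\nu(\rho+p_r),\qquad F_A=\frac{2u}{r}(p_t-p_r).
$$

For the source (13) and (14), they are

$$
F_H=-4\nu C-\frac{4u}{r}(E+2C),\qquad F_G=4\nu C,\qquad F_A=\frac{4u}{r}(E+2C), \tag{36}
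$$

and they cancel identically.

This balance is what propagates the constraint (12c). Put $h=QF-\frac12f$. Using the first relation in (18), the amount by which the constraint fails can be written as

$$
\mathcal K:=XY-1-r^2(p_r-W)=r^2(h-p_r)+X+Y-2 .
$$

Since $dh=d(QF^2)/(2F)$, differentiating the same relation gives

$$
r^2h'=-(1-v)X'-(1-u)Y'-ruQF .
$$

With $2h-QF=V$, it follows that

$$
\mathcal K'=ru(V-2p_r)-r^2p_r'+vX'+uY' .
$$

Equations (12a) and (12b) give $vX'+uY'=-r^2\nu(\rho+p_r)+ru(2p_t-V)$. Hence

$$
\mathcal K'=r^2(F_H+F_G+F_A). \tag{37}
$$

For a conserved source $\mathcal K$ is constant, and it vanishes for the data (26). The solutions of Sec. III therefore satisfy all the field equations.

The TOV equation expresses conservation and holds for every static solution. It establishes equilibrium, but it does not test stability under perturbations.

## V. Conclusions

We have imposed the complete Casimir stress tensor on a static wormhole in $f(Q)$ gravity. Two asymptotically flat ends require sign changes in both quantities $\sigma$ and $\tau$ of Eq. (15). In the linear model of Ref. [11], the Casimir tensor supplies one of them and leaves the other quantity exactly constant, so no such wormhole exists.

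A quadratic term with $\lambda>0$ removes this obstruction, whatever the higher terms in $f$. It yields smooth global solutions with both Casimir equations of state, a single flaring throat and a consistent connection. The same term allows the Casimir source to be dropped in favor of an ordinary Maxwell field. This gives wormholes without exotic matter for a smooth $f$ with $f_Q$ arbitrarily close to $1$. For $\lambda<0$, both of these families are excluded within the class specified in Theorem 2(ii).

These results have several limitations.

- As in Refs. [5, 11], the parallel-plate tensor is used as a local model and the stress of the plates is neglected. We have not treated the cylinder and two-sphere sources of Ref. [11].
- The lower bound on $r_0$ depends on $f$ and $\kappa$, and we have not made it explicit.
- With the Casimir tensor imposed out to infinity, the ends satisfy (8) but have infinite mass. Finite mass requires a distant cutoff such as (31).
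- In Case-I the throat is a high potential barrier. Radial light rays cross it, but a freely falling massive particle needs a Lorentz factor of at least $1/N_\pm$ at infinity.
- We make no claim of dynamical stability. Such an analysis would have to address the ghost and strong-coupling problems known in cosmological perturbations of $f(Q)$ gravity [19].
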